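\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}
\title{Spin Kostka polynomials and spin charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subtraction-free formula for the spin Kostka-Foulkes polynomial $K^-_{\xi\mu}(t)$ is given for all $\xi$ and $\mu$: it is the generating function of the charge of the hook reading words of marked shifted tableaux. The formula replaces the signed iteration of Jing and Liu, answers a question of Wan and Wang, and extends to skew shapes. We then place $K^-_{\xi\mu}(t)$ in a two-parameter family containing the $Q$-Kostka polynomials and show that positivity does not persist. In particular, we disprove the positivity conjecture of Tudose and Zabrocki, and a conjecture of Stanley on the Schur expansion of $P_\la(x;-t)$.
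\end{abstract}

\maketitle

\section{Introduction}
The Kostka-Foulkes polynomials $K_{\la\mu}(t)$ expand the Schur function $s_\la(x)$ in the Hall-Littlewood functions $P_\mu(x;t)$. They can be computed by alternating recurrences, but their positivity is explained by the theorem of Lascoux and Sch\"utzenberger \cite{LS}:
\begin{align}\label{e:LS}
K_{\la\mu}(t)=\sum_U t^{\ch(U)},
\end{align}
where $U$ runs through the semistandard tableaux of shape $\la$ and weight $\mu$, and $\ch$ is the charge.

Wan and Wang \cite{WW} defined the spin Kostka polynomials by the parallel expansion of Schur's $Q$-functions,
\begin{align}\label{e:def}
Q_\xi(x)=\sum_\mu K^-_{\xi\mu}(t)P_\mu(x;t),
\end{align}
and interpreted them as graded multiplicities for the Hecke-Clifford algebra and the queer Lie superalgebra. They obtained positivity from
\begin{align}\label{e:bK}
K^-_{\xi\mu}(t)=\sum_\la b_{\xi\la}K_{\la\mu}(t),
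\end{align}
where $Q_\xi=\sum_\la b_{\xi\la}s_\la$ is the Schur expansion studied by Stembridge \cite{St}. Since $K^-_{\xi\mu}(1)$ counts marked shifted tableaux, they asked for a \emph{spin charge} on these tableaux that gives an analogue of \eqref{e:LS} \cite[\S4]{WW}.

Jing and Liu \cite[Theorem 3.5]{JL} used vertex operators to derive an iterative formula for $K^-_{\xi\mu}(t)$. Each step is an alternating sum over the parts of $\xi$, and it involves signed straightening coefficients of Hall-Littlewood functions. Recently Bhattacharya, Dai, Hou and Tong \cite{BDHT} studied the transition between Hall-Littlewood bases with two different parameters, which contains \eqref{e:def} as a special case. They found tableau formulas for hook shapes and for some special weights, and the weight $(1^n)$ is treated in \cite{col}.

The aim of this paper is to give a closed formula without cancellation for every shape and weight. We prove in Theorem \ref{t:main} that
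\begin{align}\label{e:intro}
K^-_{\xi\mu}(t)=\sum_T t^{\ch(w(T))},
\end{align}
summed over the marked shifted tableaux $T$ of shape $\xi$ and weight $\mu$. Here $w(T)$ is the hook reading word of Assaf and Oguz \cite{AO}. The same formula holds for the skew functions $Q_{\xi/\eta}$.

Crystal structures on marked shifted tableaux are known \cite{AO,HPS}, and one can obtain an indirect statistic by pulling the charge back through the inverse of Haiman's mixed insertion \cite{H}. The content of \eqref{e:intro} is that the statistic can be read directly from the tableau. The difficulty is that a word and the reading word of its mixed insertion tableau need not be Knuth equivalent (Example \ref{x:knuth}). We show that they become equivalent when letters differing by at least two are allowed to commute, and that the charge respects this coarser relation. Relations of this kind appear in the work of Fomin and Greene \cite{FG}. Related arguments for unshifted colored tableaux are due to Liu \cite{Li} and to Blasiak and Liu \cite{BL}.

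It is natural to ask how far the positivity extends. Tudose and Zabrocki \cite{TZ} introduced a second spin analogue, the $Q$-Kostka polynomials $L_{\xi\mu}(t)$, which were studied further in \cite{JJL}. They conjectured that these have nonnegative coefficients. Both analogues are specializations of one family $L_{\xi\mu}(v,t)$, at $v=1$ and at $v=t$ respectively. We prove that
\begin{align*}
L_{(9,8,7,6,5),(8,7,6,5,4,3,2)}(t)=-4t^6+O(t^7),
\end{align*}
so the conjecture is false. It follows that $v=1$ is the only curve $v=t^k$, $k\geq0$, along which positivity holds. A computation at $t=0$ also disproves a conjecture of Stanley on Hall-Littlewood polynomials, recorded in \cite[\S1.3]{BDHT}.

In Section \ref{S:pre} we recall the vertex operator realization of $Q$-functions, the charge and mixed insertion. In Section \ref{S:charge} we define the spin charge and prove \eqref{e:intro}. Section \ref{S:QK} treats the two-parameter family and the two conjectures.

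\section{Vertex operators and marked shifted tableaux}\label{S:pre}

We follow the notation of \cite{M}. The sets of partitions and strict partitions of $n$ are $\mathcal P_n$ and $\mathcal{SP}_n$. We write $l(\la)$ for the length, $\la'$ for the conjugate and $\leq$ for the dominance order, and we put $n(\la)=\sum_i(i-1)\la_i$. Define $q_n$ by
\begin{align*}
\sum_{n\geq0}q_nz^n=\prod_i\frac{1+x_iz}{1-x_iz},
\end{align*}
so that $q_n=\sum_ie_ih_{n-i}$, and let $q_n=0$ for $n<0$. On $\Gamma=\mathbb Q[p_1,p_3,\ldots]$ consider the vertex operator
\begin{align*}
Q(z)=\exp\Big(\sum_{n\ \mathrm{odd}}\frac2np_nz^n\Big)\exp\Big(-\sum_{n\ \mathrm{odd}}\frac{\partial}{\partial p_n}z^{-n}\Big)=\sum_{n\in\mathbb Z}Q_nz^n.
\end{align*}

\begin{prop}\cite{J}\label{p:cliff}
The components of $Q(z)$ satisfy
\begin{align}\label{e:cliff}
Q_mQ_n+Q_nQ_m=2(-1)^n\delta_{m,-n},\qquad Q_{-r}.1=\delta_{r,0}\quad(r\geq0).
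\end{align}
For every $\alpha\in\mathbb Z^l$ one has
\begin{align}\label{e:raise}
Q_\alpha:=Q_{\alpha_1}\cdots Q_{\alpha_l}.1=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,q_{\alpha_1}\cdots q_{\alpha_l},
\end{align}
where $R_{ij}$ raises the $i$th index by one and lowers the $j$th index by one. For a strict partition $\xi$, $Q_\xi$ is Schur's $Q$-function.
\end{prop}

The Schur coefficients of $Q_\xi$ satisfy $b_{\xi\la}=b_{\xi\la'}$ and vanish unless $\la\leq\xi$ \cite[III.8]{M}. Hence
\begin{align}\label{e:support}
b_{\xi\la}=0\quad\text{unless }\la'\leq\xi.
\end{align}

The shifted diagram of a strict partition $\xi$ consists of the cells $(i,j)$ with $i\leq j<i+\xi_i$, in matrix coordinates. The cells $(i,i)$ are called diagonal. Order the letters by $1'<1<2'<2<\cdots$. The letter $k'$ is \emph{marked}, and both $k'$ and $k$ have \emph{value} $k$. A \emph{marked shifted tableau} of shape $\xi/\eta$ is a filling of the skew shifted diagram such that rows and columns weakly increase, no marked letter is repeated in a row, and no unmarked letter is repeated in a column. Its weight records the number of entries of each value.

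Let $\T(\xi/\eta,\mu)$ be the set of such tableaux of weight $\mu$, and let $\T^0(\xi/\eta,\mu)$ be the subset with no mark on the diagonal. We omit $\mu$ when the weight is arbitrary, and $\eta$ when it is empty. The marks on the $l(\xi)-l(\eta)$ diagonal cells can be chosen freely. The weight generating functions of $\T(\xi/\eta)$ and $\T^0(\xi/\eta)$ are $Q_{\xi/\eta}(x)$ and $P_{\xi/\eta}(x)=2^{l(\eta)-l(\xi)}Q_{\xi/\eta}(x)$ respectively \cite[III.8]{M}. Note that the diagonal entries of a tableau in $\T^0(\xi)$ strictly increase.

Next let $u$ be a word in the positive integers whose weight is a partition. Scan $u$ cyclically from right to left, starting at the right end. Select the first $1$, then the first $2$ after it, and so on up to the largest letter. Give the selected $1$ index $0$. Give the selected $i+1$ the index of the selected $i$, increased by one if the scan had to return to the right end. Delete the selected letters and repeat. The \emph{charge} $\ch(u)$ is the sum of all indices. An ordinary tableau $U$ is identified with its row word, read from the bottom row to the top row and from left to right in each row.

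\begin{prop}\cite{LS,Bu}\label{p:LS}
(1) Knuth equivalent words of partition weight have the same charge.

(2) The coefficient of $P_\mu(x;t)$ in $s_{\la/\kappa}(x)$ is $\sum_Ut^{\ch(U)}$, summed over the semistandard tableaux of shape $\la/\kappa$ and weight $\mu$.
\end{prop}

The skew form of (2) follows from (1) and \eqref{e:LS}, because each tableau of shape $\nu$ is the rectification of exactly $c^\la_{\kappa\nu}$ tableaux of shape $\la/\kappa$ \cite[\S5.1]{F}.

Finally we recall the \emph{mixed insertion} $T\leftarrow a$ of an unmarked letter $a$ into $T\in\T^0(\xi)$. The letter $a$ is inserted into the first row. A letter inserted into a row or column bumps the first strictly larger entry there. If there is none, it is placed at the end and the process stops. A bumped letter is treated as follows.
\begin{itemize}
\item An unmarked letter bumped from a nondiagonal cell is inserted into the next row.
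\item A marked letter is inserted into the next column.
\item A letter bumped from a diagonal cell receives a mark and is inserted into the next column.
\end{itemize}
Inserting the letters of a word $u$ from left to right into the empty tableau gives a tableau $T(u)$. The order in which the cells are created is recorded by a standard shifted tableau $S(u)$.

\begin{prop}[\cite{H}, {\cite[\S3.2]{HPS}}]\label{p:mix}
The result of a mixed insertion is a marked shifted tableau with unmarked diagonal. The map $u\mapsto(T(u),S(u))$ is a weight preserving bijection from words to pairs $(T,S)$, where $T\in\T^0(\xi)$ for some $\xi$ and $S$ is a standard shifted tableau of shape $\xi$. Two words with the same Robinson-Schensted recording tableau have the same $S(u)$.
\end{prop}

\section{Spin Kostka polynomials and spin charge}\label{S:charge}

For strict partitions $\eta\subset\xi$ we extend \eqref{e:def} by setting
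\begin{align*}
Q_{\xi/\eta}(x)=\sum_\mu K^-_{\xi/\eta,\mu}(t)P_\mu(x;t).
\end{align*}

\begin{defn}\label{d:sch}
Let $T$ be a marked shifted tableau. Let $W_k(T)$ be the word formed by the marked entries of column $k$ from top to bottom, followed by the unmarked entries of row $k$ from left to right, with all marks erased. The \emph{hook reading word} \cite{AO} is
\begin{align*}
w(T)=\cdots W_3(T)W_2(T)W_1(T).
\end{align*}
When the weight of $T$ is a partition, its \emph{spin charge} is $\sch(T)=\ch(w(T))$.
\end{defn}

Each $W_k(T)$ is weakly increasing, and $w(T)$ does not depend on the marks on the diagonal.

Let $\sim$ be the congruence on words generated by the Knuth relations together with
\begin{align}\label{e:far}
ab\sim ba\qquad(|a-b|\geq2).
\end{align}

\begin{lem}\label{l:charge}
Suppose $u\sim\tilde u$.

(1) If the weight is a partition, then $\ch(u)=\ch(\tilde u)$.

(2) For every $N$, the subwords of $u$ and $\tilde u$ formed by the letters greater than $N$ are equivalent under $\sim$.
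\end{lem}
\begin{proof}
For the Knuth relations, (1) is Proposition \ref{p:LS} and (2) is standard \cite[\S3.2]{F}. For \eqref{e:far}, part (2) is clear. The selections and indices in the definition of charge depend only on the relative positions of letters that differ by at most one. These are unchanged by \eqref{e:far}, which proves (1).
\end{proof}

For a weakly increasing word $W$, let $W\cup y$ and $W\setminus y$ be the weakly increasing words obtained by adding and by removing one letter $y$. Then
\begin{align}
W&\sim y\,(W\setminus y)&&\text{if }y\in W,\ y-1\notin W,\label{e:out}\\
W\,y&\sim(y+1)\,\big((W\cup y)\setminus(y+1)\big)&&\text{if }y+1\in W,\label{e:bump}\\
W\,y&\sim W\cup y&&\text{if }y+1\notin W.\label{e:in}
\end{align}
The first and third relations follow from \eqref{e:far}. The second is Schensted's row bumping.

Consider a sequence $(W_k)_{k\geq0}$ of weakly increasing words, almost all empty. The \emph{move} $(y,k)$ transfers one letter $y$ from $W_k$ to $W_{k+1}$, keeping both words weakly increasing.

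\begin{lem}\label{l:moves}
Let $M$ be a finite set of moves with pairwise distinct letters, which transforms $(W_k)$ into $(\widetilde W_k)$. Assume that every $(y,k)\in M$ satisfies
\begin{itemize}
\item[(A)] if $y+1\in W_{k+1}$, then $(y+1,k+1)\in M$;
\item[(B)] if $y-1\in\widetilde W_k$, then $(y-1,k-1)\in M$.
\end{itemize}
Then $\cdots W_2W_1W_0\sim\cdots\widetilde W_2\widetilde W_1\widetilde W_0$.
\end{lem}
\begin{proof}
Split $M$ into maximal chains $(y,k),(y+1,k+1),\ldots,(y+d,k+d)$. Different chains use disjoint intervals of letters, and we perform them in increasing order of letters. When the displayed chain is reached, the letters less than $y$ are in their final words and all other letters are in their initial words.

By (B) and maximality, the $k$th word contains no $y-1$. So \eqref{e:out} brings $y$ to its left end, just after the $(k+1)$st word. Now apply \eqref{e:bump} $d$ times. This leaves $y+d$ just after the $(k+d+1)$st word, which contains no $y+d+1$ by (A) and maximality. Relation \eqref{e:in} completes the chain.
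\end{proof}

We can now compare the reading word with mixed insertion. The proof treats the marked and unmarked steps of the insertion in two separate passes. This is suggested by Haiman's description of shifted insertion through doubled tableaux \cite{H}.

\begin{thm}\label{t:insert}
For $T\in\T^0(\xi)$ and any unmarked letter $a$,
\begin{align*}
w(T\leftarrow a)\sim w(T)\,a.
\end{align*}
Consequently $w(T(u))\sim u$ for every word $u$.
\end{thm}
\begin{proof}
Put $T^+=T\leftarrow a$. Let $z_0=a,z_1,\ldots,z_m$ be the letters inserted in turn, and let $p_i$ be the cell where $z_i$ is placed. We call $\{p_0,\ldots,p_m\}$ the path. It has the following properties.
\begin{itemize}
\item[(i)] In the row or column that receives $z_i$, the cell $p_i$ is the first one whose entry \emph{in $T$} exceeds $z_i$, or the new cell if there is none. For $i<m$, the letter $z_{i+1}$ is $T(p_i)$, with a mark added if $p_i$ is diagonal.
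\item[(ii)] If $z_i$ is marked, then $p_i$ lies in a row weakly above that of $p_{i-1}$. In particular $p_i$ is not diagonal.
\item[(iii)] $z_0<z_1<\cdots<z_m$.
\end{itemize}
We check these by induction, assuming $z_0<\cdots<z_i$. For $j\leq i-2$, both $T(p_j)$ and the current entry $z_j$ of $p_j$ are at most $z_i$. Also $p_{i-1}$ is not in the line that receives $z_i$. This gives (i). If $z_i$ is marked and $p_{i-1}=(r,c)$, then $(r,c+1)$ is outside $T$ or has entry greater than $z_i$, which gives (ii). Finally $T(p_i)>z_i$. If $p_i$ is diagonal, both letters are unmarked, so $z_{i+1}>z_i$ in all cases.

Thus the cells $p_i$ are distinct, $T^+(p_i)=z_i$, and $T^+=T$ off the path. We say that a marked $z_i$ \emph{enters} the column of $p_i$, and that an unmarked $z_i$ \emph{enters} the row of $p_i$.

Put $W_k=W_k(T)$ and $W_k^+=W_k(T^+)$ for $k\geq1$. Let $W_0=a$, and let $W_0^+$ be empty. If $z_i$ has value $y$ and enters row or column $k+1$, it performs the move $(y,k)$. Let $M'$ and $M''$ be the sets of moves of the marked and of the unmarked $z_i$. By (iii), the letters within each set are distinct.

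Apply $M'$ to $(W_k)$ and call the result $(W_k^\circ)$. For $k\geq1$, the word $W_k^\circ$ consists of the marked entries of column $k$ of $T^+$ and the unmarked entries of row $k$ of $T$, except that the diagonal entry is omitted if it is bumped. The set $M''$ transforms $(W_k^\circ)$ into $(W_k^+)$. It suffices to verify (A) and (B) of Lemma \ref{l:moves} for both sets.

\smallskip
{\bf Condition (A) for $M'$.} Let $z_i=y'$ enter column $c$, and suppose $y+1\in W_c$. We show that $(y+1)'$ enters column $c+1$.

If $y+1$ occurs unmarked in row $c$ of $T$, then $T(c,c)\leq y+1$. As $z_i$ came from column $c-1$, we have $y\leq T(c-1,c-1)<T(c,c)$, so $T(c,c)=y+1$. Otherwise $(y+1)'$ occurs in column $c$ of $T$. In both cases, let $(r,c)$ be the top cell of column $c$ with $T(r,c)>y$. Its entry has value $y+1$ and is marked or diagonal. So the entries of $T$ to its left are at most $y$.

By (i), either $p_i=(r,c)$, or $p_i=(r-1,c)$ with $T(r-1,c)=y$. In the second case $z_{i+1}=y$ enters row $r$, and $p_{i+1}=(r,c)$ by (i). Hence the entry of $(r,c)$ is bumped, and $(y+1)'$ enters column $c+1$.

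\smallskip
{\bf Condition (B) for $M'$.} Let $z_i=y'$ come from $p_{i-1}=(r,c)$, and suppose $y-1\in W_c^\circ$. Assume for a contradiction that $(y-1)'$ does not enter column $c$.

The entries in row $c$ of $T$ are at least $T(r,c)\geq y'$, so $(y-1)'$ occurs in column $c$ of $T^+$. By assumption, every cell of this column that holds $(y-1)'$ in $T^+$ is off the path. Such a cell also holds $(y-1)'$ in $T$, so it is strictly above $(r,c)$. Therefore $(y-1)'<z_{i-1}<y'$, which forces
\begin{align*}
z_{i-1}=y-1,\qquad T^+(r-1,c)=T(r-1,c)=(y-1)'.
\end{align*}
Since $r\geq2$, the letter $z_{i-1}$ came from a cell $p_{i-2}$ in row $r-1$ with $T(p_{i-2})=y-1$. This cell lies strictly to the right of $(r-1,c)$. Then
\begin{align*}
(y-1)'=T^+(r-1,c)<T^+(p_{i-2})=z_{i-2}<y-1,
\end{align*}
which is impossible.

\smallskip
{\bf Condition (A) for $M''$.} Let $z_i=y$ be placed at $p_i=(r,c)$, and suppose $y+1\in W_r^\circ$. We show that $y+1$ enters row $r+1$.

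The entries in column $r$ of $T^+$ are at most $T^+(r,r)\leq y$. So $y+1$ occurs unmarked in row $r$ of $T$, in a cell which is not a bumped diagonal cell. By (i), $T(r,c)$ is $(y+1)'$ or $y+1$. If $T(r,c)=y+1$ and $c>r$, we are done. Otherwise $z_{i+1}=(y+1)'$ and $T(r,c+1)=y+1$. The entries of $T$ above $(r,c+1)$ are at most $(y+1)'$. Hence $p_{i+1}=(r,c+1)$ by (i), and $y+1$ enters row $r+1$.

\smallskip
{\bf Condition (B) for $M''$.} There is nothing to check for $z_0$. Let $z_i=y$ come from $p_{i-1}=(r,c)$, where $c>r$, and suppose $y-1\in W_r^+$. Assume for a contradiction that $y-1$ does not enter row $r$.

Row $r$ of $T^+$ contains an unmarked $y-1$. Indeed, if $(y-1)'$ occurs in column $r$ of $T^+$, then $y-1\leq T^+(r,r)\leq z_{i-1}<y$, so $T^+(r,r)=y-1$. By assumption, every cell of row $r$ that holds $y-1$ in $T^+$ is off the path. Such a cell also holds $y-1$ in $T$, so it is strictly to the left of $(r,c)$. Therefore $y-1<z_{i-1}<y$, which forces
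\begin{align*}
z_{i-1}=y',\qquad T^+(r,c-1)=y-1.
\end{align*}
By (ii), $p_{i-2}=(r_1,c-1)$ with $r_1\geq r$. Now $T^+(p_{i-2})=z_{i-2}\leq y-1$, while all entries of $T^+$ below $(r,c-1)$ exceed $y-1$. Thus $r_1=r$. So $(r,c-1)$ is on the path, a contradiction.

\smallskip
Two applications of Lemma \ref{l:moves} give $w(T)\,a\sim w(T^+)$. The last assertion follows by induction on the length of $u$.
\end{proof}

\begin{exmp}\label{x:knuth}
Relation \eqref{e:far} cannot be omitted. For $u=1367542$ we have
\begin{align*}
T(u)=\begin{matrix}1&2&4&6'\\&3&5'&7\end{matrix}\,,\qquad w(T(u))=6537124.
\end{align*}
The Robinson-Schensted shapes of $u$ and $w(T(u))$ are $(4,1,1,1)$ and $(3,2,1,1)$.
\end{exmp}

Our main result now follows.

\begin{thm}\label{t:main}
For all strict partitions $\eta\subset\xi$ and all partitions $\mu$ of $|\xi|-|\eta|$,
\begin{align}\label{e:main}
K^-_{\xi/\eta,\mu}(t)=\sum_{T\in\T(\xi/\eta,\mu)}t^{\sch(T)}=2^{l(\xi)-l(\eta)}\sum_{T\in\T^0(\xi/\eta,\mu)}t^{\sch(T)}.
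\end{align}
In particular, $K^-_{\xi\mu}(t)=\sum_{T\in\T(\xi,\mu)}t^{\sch(T)}$ for $\xi\in\mathcal{SP}_n$ and $\mu\in\mathcal P_n$.
\end{thm}
\begin{proof}
The second equality holds because $w(T)$ ignores the diagonal marks. Let $\phi_\mu(f)$ denote the coefficient of $P_\mu(x;t)$ in a symmetric function $f$ of $x$. Fix $N\geq|\xi|$ and further variables $y=(y_1,\ldots,y_N)$.

For a word $u$, let $\bar u$ be the subword of letters greater than $N$, each lowered by $N$. Let $m_i(u)$ be the number of letters $i$ in $u$. Put
\begin{align*}
\wt(u)=t^{\ch(\bar u)}\prod_{i\leq N}y_i^{m_i(u)}
\end{align*}
if $\bar u$ has weight $\mu$, and $\wt(u)=0$ otherwise. By Lemma \ref{l:charge}, $\wt$ is constant on $\sim$-classes.

Fix a standard shifted tableau $S$ of shape $\xi$ and let $\mathcal W=\{u\mid S(u)=S\}$. We compute $\sum_{u\in\mathcal W}\wt(u)$ in two ways. By Proposition \ref{p:mix} and Theorem \ref{t:insert},
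\begin{align}\label{e:way1}
\sum_{u\in\mathcal W}\wt(u)=\sum_{T\in\T^0(\xi)}\wt(w(T))=\sum_{\zeta\subset\xi}P_\zeta(y)\sum_{T\in\T^0(\xi/\zeta,\mu)}t^{\sch(T)}.
\end{align}
In the last step, $\zeta$ is the shape occupied by the entries of value at most $N$. Deleting these letters from the reading word gives the reading word of the remaining skew tableau.

On the other hand, by Proposition \ref{p:mix}, $\mathcal W$ is a disjoint union of sets $\mathcal W_Y$, each consisting of all words with a fixed Robinson-Schensted recording tableau $Y$. Let $\la(Y)$ be the shape of $Y$. Comparing ordinary weight generating functions gives $P_\xi=\sum_Ys_{\la(Y)}$. The insertion tableaux of the words in $\mathcal W_Y$ run once through the semistandard tableaux of shape $\la(Y)$, and each word is Knuth equivalent to its insertion tableau. So Proposition \ref{p:LS} gives
\begin{align*}
\sum_{u\in\mathcal W_Y}\wt(u)=\sum_\kappa s_\kappa(y)\,\phi_\mu(s_{\la(Y)/\kappa}(x))=\phi_\mu(s_{\la(Y)}(y,x)).
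\end{align*}
Summing over $Y$, we obtain
\begin{align}\label{e:way2}
\sum_{u\in\mathcal W}\wt(u)=\phi_\mu(P_\xi(y,x))=\sum_{\zeta\subset\xi}P_\zeta(y)\,\phi_\mu(P_{\xi/\zeta}(x)).
\end{align}
The polynomials $P_\zeta(y)$ with $\zeta\subset\xi$ are linearly independent. Comparing the coefficients of $P_\eta(y)$ in \eqref{e:way1} and \eqref{e:way2} proves \eqref{e:main}.
\end{proof}

At $t=0$ only the tableaux whose reading word is a reverse lattice word contribute, and \eqref{e:main} becomes the rule for $b_{\xi\mu}$ given by the crystal of \cite{AO}. We give two further illustrations, and a third is tabulated at the end of the paper.

\begin{exmp}
Let $\xi=(3,2)$ and $\mu=(2,1^3)$. The eight tableaux in $\T^0(\xi,\mu)$ have reading words
\begin{align*}
34112,\quad23411,\quad43112,\quad24311,\quad24113,\quad42113,\quad32411,\quad34211,
\end{align*}
with charges $4,3,3,2,2,2,1,1$. Hence $K^-_{\xi\mu}(t)=4(2t+3t^2+2t^3+t^4)$. This is the nonsymmetric polynomial found in \cite{JL}.
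\end{exmp}

\begin{exmp}
Let $\xi=(n)$ and $l=l(\mu)$. A tableau in $\T^0(\xi,\mu)$ is determined by the set $I\subset\{2,\ldots,l\}$ of marked values. Its word is $I$ in decreasing order, followed by the remaining letters in increasing order. The first scan selects all the marked letters, and the index increases exactly at the values $i\geq2$ outside $I$. In later scans it increases at every step. Thus $\sch(T)=n(\mu)-\sum_{i\in I}(l-i+1)$, and we recover the formula of \cite{WW}:
\begin{align*}
K^-_{(n)\mu}(t)=2t^{n(\mu)}\prod_{j=1}^{l-1}(1+t^{-j}).
\end{align*}
\end{exmp}

\section{$Q$-Kostka polynomials}\label{S:QK}

For a partition $\mu$ of length $l$, define $L_{\xi\mu}(v,t)$ by
\begin{align}\label{e:L}
\prod_{1\leq i<j\leq l}\frac{1+vR_{ij}}{1-tR_{ij}}\,Q_\mu=\sum_{\xi\text{ strict}}L_{\xi\mu}(v,t)\,Q_\xi,
\end{align}
where the raising operators act on the indices of $Q_{\mu_1}\cdots Q_{\mu_l}.1$. For strict $\mu$, the polynomials $L_{\xi\mu}(t)=L_{\xi\mu}(t,t)$ are by definition the $Q$-Kostka polynomials of \cite[\S3.1]{TZ}.

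\begin{prop}\label{p:v1}
One has $K^-_{\xi\mu}(t)=2^{l(\xi)}L_{\xi\mu}(1,t)$.
\end{prop}
\begin{proof}
Let $\varphi$ be the ring homomorphism with $\varphi(h_n)=q_n$. By \cite[III.6]{M},
\begin{align*}
\sum_\la K_{\la\mu}(t)s_\la=\prod_{i<j}\frac{1-R_{ij}}{1-tR_{ij}}\,h_\mu.
\end{align*}
By \eqref{e:raise}, its image under $\varphi$ is the left side of \eqref{e:L} at $v=1$. The Cauchy identities
\begin{align*}
\sum_\la\varphi(s_\la)(x)s_\la(y)=\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\sum_\xi2^{-l(\xi)}Q_\xi(x)Q_\xi(y)
\end{align*}
show that $\varphi(s_\la)=\sum_\xi2^{-l(\xi)}b_{\xi\la}Q_\xi$. Now apply \eqref{e:bK}.
\end{proof}

Put $c_0=1$ and $c_k=(v+t)t^{k-1}$ for $k\geq1$. The left side of \eqref{e:L} equals
\begin{align}\label{e:matrix}
\sum_A\Big(\prod_{i<j}c_{a_{ij}}\Big)Q_\alpha,\qquad\alpha_i=\mu_i+\sum_{j>i}a_{ij}-\sum_{j<i}a_{ji},
\end{align}
where $A=(a_{ij})_{i<j}$ runs through the arrays of nonnegative integers. Each tail sum $\alpha_i+\cdots+\alpha_l$ is at most the corresponding tail sum of $\mu$. Also $Q_\alpha=0$ if a tail sum is negative, so the sum is finite.

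For each $r>0$, the relations \eqref{e:cliff} preserve the number of indices $r$ minus the number of indices $-r$. Hence $Q_\xi$ can occur in $Q_\alpha$ only if $\alpha$ consists of the parts of $\xi$, some pairs $j,-j$ and some zeros. We will also use
\begin{align}\label{e:contract}
Q_{-j}Q_j.1=\epsilon_j,\qquad\text{where }\epsilon_0=1\text{ and }\epsilon_j=2(-1)^j\text{ for }j>0.
\end{align}

\begin{exmp}\label{x:321}
Let $\xi=(6)$ and $\mu=(3,2,1)$. Only $\alpha=(6,0,0)$ and $\alpha=(6,-1,1)$ contribute. The first comes from $(a_{12},a_{13},a_{23})=(2,1,0)$ and $(3,0,1)$, and the second from $(3,0,0)$. So
\begin{align*}
L_{\xi\mu}(v,t)=c_2c_1+c_3c_1-2c_3=t(v+t)(v-t+vt+t^2).
\end{align*}
This equals $t(1+t)(1+t^2)$ at $v=1$ and $4t^4$ at $v=t$.
\end{exmp}

For larger examples we use antisymmetrization. Let $\delta=(n-1,\ldots,1,0)$. For a Laurent polynomial $f$ in $x_1,\ldots,x_n$, put
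\begin{align*}
\pi_n(f)=\prod_{i<j}(x_i-x_j)^{-1}\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,\sigma(x^\delta f).
\end{align*}
The map $\pi_n$ is linear over symmetric Laurent polynomials. It sends $x^\gamma$ to $0$ if $\gamma+\delta$ has a repeated entry, and $x^\nu$ to $s_\nu$ if $\nu\in\mathbb Z^n$ is weakly decreasing. Writing $[\,\cdot\,]$ for the extraction of a coefficient, we have
\begin{align}\label{e:alt}
[s_\nu]\,\pi_n(f)=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,[x^{\sigma(\nu+\delta)-\delta}]f.
\end{align}

\begin{thm}\label{t:TZ}
For $\xi=(9,8,7,6,5)$ and $\mu=(8,7,6,5,4,3,2)$,
\begin{align*}
L_{\xi\mu}(t)=-4t^6+O(t^7).
\end{align*}
Thus the $Q$-Kostka polynomials do not always have nonnegative coefficients.
\end{thm}
\begin{proof}
Set $v=t$, so that $c_k=2t^k$ for $k\geq1$. The term of $A$ in \eqref{e:matrix} has degree $|A|=\sum a_{ij}$ in $t$.

Suppose that $Q_\xi$ occurs in $Q_\alpha$. Then $\alpha$ is a rearrangement of $(9,8,7,6,5,j,-j)$ for some $j\geq0$. Since $0\leq\alpha_7\leq2$, we have $\alpha_7=j$. Let $p\leq6$ be the position of the remaining entry $-j$.

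\smallskip
{\bf Case 1:} $p=6$. Here $(\alpha_1,\ldots,\alpha_5)=\sigma(\xi)$ with $\sigma\in\mathfrak S_5$, and $Q_\alpha=\sgn(\sigma)\epsilon_jQ_\xi$ by \eqref{e:contract}. With $\delta=(4,3,2,1,0)$, we have
\begin{align*}
\sigma(\xi)-(\mu_1,\ldots,\mu_5)=\sigma((1^5)+\delta)-\delta.
\end{align*}
If $a_{67}=k$, then $\sum_{i\leq5}a_{i6}=3+k+j$ and $\sum_{i\leq5}a_{i7}=2-k-j$. The generating function $\sum\prod_{i\leq5}c_{a_i}x_i^{a_i}$ of the columns $(a_1,\ldots,a_5)$ with sum $d$ is $t^dq_d(x_1,\ldots,x_5)$. By \eqref{e:alt}, the total contribution of this case is $[s_{(1^5)}]\,\pi_5(FB)$, where
\begin{align*}
F&=\prod_{1\leq i<i'\leq5}\frac{1+tx_i/x_{i'}}{1-tx_i/x_{i'}},\\
B&=t^5\sum_{k,j\geq0}c_k\,\epsilon_j\,q_{3+k+j}\,q_{2-k-j}=t^5\big(Q_{(3,2)}+2tQ_{(4,1)}+2t^2Q_{(5)}\big).
\end{align*}
The last equality is \eqref{e:raise}. As $B$ is symmetric, $\pi_5(FB)=B\,\pi_5(F)$. For $i<i'$ we have $\pi_5(x_i/x_{i'})=0$ unless $(i,i')=(1,5)$, so
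\begin{align*}
\pi_5(F)=1+2t\,s_{(1,0,0,0,-1)}+O(t^2).
\end{align*}
The character $s_{(1,0,0,0,-1)}$ of $GL_5$ is self-dual, and its product with $s_{(1^5)}$ is $s_{(2,1^3)}$. The contribution is therefore
\begin{align*}
t^5\,b_{(3,2)(1^5)}+2t^6\big(b_{(4,1)(1^5)}+b_{(3,2)(2,1^3)}\big)+O(t^7).
\end{align*}
All three coefficients vanish by \eqref{e:support}.

\smallskip
{\bf Case 2:} $p\leq5$. Now $\alpha_6$ is a part of $\xi$, and $\alpha_6+\alpha_7\leq5$. Hence $\alpha_6=5$ and $j=0$. It follows that $a_{i6}=a_{i7}=0$ for $i\leq5$ and $a_{67}=2$. Since $\alpha_p=0$, column $p$ of $A$ has sum at least $\mu_p\geq4$. Thus $|A|\geq6$. Equality holds only if $p=5$, column $5$ has sum $4$, and $a_{67}$ is the only nonzero entry outside this column.

In that situation $\alpha=(\sigma(9,8,7,6),0,5,0)$ with $\sigma\in\mathfrak S_4$, and $Q_\alpha=-\sgn(\sigma)Q_\xi$ by \eqref{e:cliff}. Since $(9,8,7,6)-(\mu_1,\ldots,\mu_4)=(1^4)$, formula \eqref{e:alt} shows that these terms contribute
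\begin{align*}
-c_2\,t^4\,[s_{(1^4)}]\,q_4(x_1,\ldots,x_4)=-4t^6.
\end{align*}
Here we used that $s_{(1^4)}$ occurs twice in $q_4=\sum_ie_ih_{4-i}$. Adding the two cases proves the theorem.
\end{proof}

Counterexamples of every greater length follow. If $r>\max(\xi_1,\mu_1)$, then
\begin{align*}
L_{(r,\xi)(r,\mu)}(v,t)=L_{\xi\mu}(v,t).
\end{align*}
Indeed, in \eqref{e:matrix} for $(r,\mu)$ we have $\alpha_1\geq r$, and every $Q_\zeta$ occurring in $Q_\alpha$ has $\alpha_1$ as a part. So only arrays with zero first row contribute to $Q_{(r,\xi)}$.

\begin{cor}
Let $k\geq0$ be an integer. The polynomials $L_{\xi\mu}(t^k,t)$ have nonnegative coefficients for all strict $\xi$ and $\mu$ if and only if $k=0$.
\end{cor}
\begin{proof}
For $k=0$, use Proposition \ref{p:v1} and Theorem \ref{t:main}. For $k=1$, use Theorem \ref{t:TZ}. For $k\geq2$, the polynomial of Example \ref{x:321} has lowest term $-t^3$.
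\end{proof}

The line $t=0$ is related to another question. As recorded in \cite[\S1.3]{BDHT}, Stanley conjectured that the Hall-Littlewood polynomial $P_\la(x;-t)$ is Schur positive when consecutive parts of $\la$ differ by at least two. This fails, even when the number of variables is $l(\la)$.

\begin{thm}\label{t:St}
For $\xi=(8,7,6,3,2,1)$ and $\mu=(7,6,5,4,3,2)$,
\begin{align}\label{e:t0}
L_{\xi\mu}(v,0)=-v^4+3v^5+2v^6+v^7.
\end{align}
The coefficient of $s_{(7,7,7,5,5,5)}$ in $P_{(11,9,7,5,3,1)}(x_1,\ldots,x_6;-t)$ is $t^8+2t^9+3t^{10}-t^{11}$.
\end{thm}
\begin{proof}
Let $F_n=\prod_{1\leq i<j\leq n}(1+vx_i/x_j)$ and $\nu=\xi-\mu=(1,1,1,-1,-1,-1)$. Since $l(\xi)=l(\mu)$, only rearrangements of $\xi$ contribute in \eqref{e:matrix}. So $L_{\xi\mu}(v,0)=[s_\nu]\,\pi_6(F_6)$ by \eqref{e:alt}. Direct expansion gives
\begin{align*}
\Phi:=\pi_3(F_3)=1+(v+v^2)s_{(1,0,-1)}+v^2\big(s_{(2,-1,-1)}+s_{(1,1,-2)}\big)+v^3s_{(2,0,-2)}.
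\end{align*}

Write $X=(x_1,x_2,x_3)$ and $Y=(x_4,x_5,x_6)$. Antisymmetrize first over $\mathfrak S_3\times\mathfrak S_3$ and use the dual Cauchy identity. This gives $\pi_6(F_6)=\sum_{\beta,\gamma}d_{\beta\gamma}\,\pi_6(x^{(\beta,\gamma)})$, where
\begin{align*}
\sum_{\beta,\gamma}d_{\beta\gamma}s_\beta(X)s_\gamma(Y)=\Phi(X)\Phi(Y)\sum_\kappa v^{|\kappa|}s_\kappa(X)s_{\kappa'}(Y^{-1}).
\end{align*}
A term contributes to $s_\nu$ only if $(\beta,\gamma)+\delta$ is a rearrangement of $(6,5,4,1,0,-1)$. As $|\beta|=|\kappa|\geq0$, its first three entries have sum at least $12$. They are therefore $(6,5,4)$ or $(6,5,1)$.

The second choice has $\beta=(1,1,-2)$, $\gamma=(2,-1,-1)$ and $\kappa=\emptyset$, with sign $-1$. It contributes $-v^4$. The first choice has $(\beta,\gamma)=\nu$ and $|\kappa|=3$. For $\kappa=(1^3),(2,1),(3)$, the coefficient of $s_{(1,1,1)}$ in $\Phi s_\kappa$ is $1,\ v+v^2,\ v^2$ respectively. The corresponding coefficients in $Y$ are $v^2,\ v+v^2,\ 1$. So this choice contributes $v^3(2v^2+(v+v^2)^2)$, which proves \eqref{e:t0}.

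For $\la=(11,9,7,5,3,1)$, the definition of the Hall-Littlewood polynomial \cite[III.2]{M} gives
\begin{align*}
P_\la(x_1,\ldots,x_6;-t)=\pi_6\Big(x^\la\prod_{i<j}(1+tx_j/x_i)\Big)=t^{15}(x_1\cdots x_6)^6\,\pi_6(F_6)\big|_{v=1/t}.
\end{align*}
The second assertion now follows from \eqref{e:t0}.
\end{proof}

The polynomial $\pi_6(F_6)$ is the graded Euler characteristic of the exterior algebra of the tangent bundle of the flag variety of type $A_5$. Higher cohomology of related bundles in this type was found by Vilonen and Xue \cite{VX}.

We do not claim that the counterexamples above are the smallest ones, and we have not determined whether $L_{\xi\mu}(t)$ is nonnegative whenever $l(\xi)\leq4$. We also leave open the problem, raised in \cite{BDHT}, of a tableau formula for the transition between Hall-Littlewood bases with two arbitrary parameters.

\bigskip
\noindent{\bf Table of spin charges for $\xi=(4,2)$, $\mu=(2^3)$}

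\smallskip
The ten tableaux in $\T^0(\xi,\mu)$ are listed by rows. They give $K^-_{\xi\mu}(t)=4(1+2t+3t^2+3t^3+t^4)$, in agreement with the tables of \cite{JL}.

\begin{center}
\begin{tabular}{|l|c|c||l|c|c|}
\hline
\multicolumn{1}{|c|}{$T$}&$w(T)$&$\sch$&\multicolumn{1}{c|}{$T$}&$w(T)$&$\sch$\\
\hline
$1\,1\,2\,2\ /\ 3\,3$&$331122$&$4$&$1\,1\,2\,3'\ /\ 2\,3'$&$332112$&$2$\\
\hline
$1\,1\,2'\,2\ /\ 3\,3$&$233112$&$3$&$1\,1\,2'\,3\ /\ 2\,3$&$223113$&$2$\\
\hline
$1\,1\,2\,3\ /\ 2\,3$&$231123$&$3$&$1\,1\,2'\,3'\ /\ 2\,3$&$322311$&$1$\\
\hline
$1\,1\,2\,3\ /\ 2\,3'$&$321123$&$3$&$1\,1\,2'\,3\ /\ 2\,3'$&$232113$&$1$\\
\hline
$1\,1\,2\,3'\ /\ 2\,3$&$323112$&$2$&$1\,1\,2'\,3'\ /\ 2\,3'$&$323211$&$0$\\
\hline
\end{tabular}
\end{center}

\end{document}
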